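\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan]{hyperref}

\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\renewcommand{\O}{\mathsf O}
\renewcommand{\P}{\mathcal P}
\newcommand{\F}{\mathscr F}
\newcommand{\R}{\mathbb R}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\TD}{T_{1/2}}
\let\se\subseteq
\let\Om\Omega

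\title{Flatness implies spatiality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Locally compact frames are spatial, and so are their coproducts with spatial frames. In 1981 Isbell determined which completely regular spaces have the latter property, which we call productive spatiality. We solve the problem without separation axioms: a frame $L$ is productively spatial iff in every MT-algebra (McKinsey--Tarski algebra) with frame of opens $L$, each open element is a join of elements relatively compact in it. This yields a new spatiality theorem: every flat frame is spatial, where $L$ is flat if coproduct with $L$ preserves embeddings. We show that the flat frames are those that remain productively spatial in all forcing extensions, and that a frame is locally compact iff its frame of Scott closed sets is productively spatial. We also characterize the continuous maps along which pullbacks of spaces and of locales agree. Finally, we answer the questions of Bezhanishvili, Melzer, Raviprakash, and Suarez on the choice strength of spatiality theorems.
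\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The passage from spaces to locales does not preserve products. The frame $\Om(X\times Y)$ of open sets of a product is in general a proper quotient of the coproduct $\Om(X)\oplus\Om(Y)$, which then fails to be spatial. This happens already for $X=Y=\mathbb Q$ \cite[II.2.14]{Joh82}. Since the work of Isbell \cite{Isb72} and of Dowker and Strauss \cite{DS77}, this has been recognized as one of the basic differences between classical and pointfree topology.

Local compactness removes the difference. Locally compact frames are spatial \cite{HL78}. Moreover, they are \emph{productively spatial}, meaning that their coproduct with each spatial frame is spatial \cite{Isb81}. Isbell \cite[Thm.~4]{Isb81} proved that the frame of a completely regular space is productively spatial iff each nonempty closed subspace is locally compact at some point. Later, Plewe \cite{Ple96} characterized spatiality of the product of two given sober spaces by means of a game (see \cite{Hoh05} for an account of this line of research). As far as we are aware, no intrinsic description of the productively spatial frames in general has been given.

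Our first aim is to give one. For this we use MT-algebras, that is, complete boolean algebras with an interior operator \cite{BR23}. Bezhanishvili, Melzer, Raviprakash, and Suarez \cite{BMRS25} recently showed that locally compact MT-algebras are spatial under the $\TD$-separation, but that a locally compact sober MT-algebra can be nonspatial even though its frame of opens is $\Om(\R)$. It turns out that the nonspatial MT-algebras with a given frame of opens are exactly what is needed to test that frame. We call an MT-algebra \emph{boundedly generated} if each open element is a join of elements relatively compact in it. Our main result, Theorem~\ref{thm:main}, states that a frame $L$ is productively spatial iff all MT-algebras with frame of opens $L$ are boundedly generated. A relative version, Theorem~\ref{thm:maps}, determines the continuous maps along which all pullbacks of spaces are pullbacks of locales. For regular frames our criterion reduces to Isbell's. For Hausdorff spaces it does not: we exhibit a productively spatial Hausdorff space with no isolated points and no infinite compact subsets.

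The proof of the main result yields a spatiality theorem with a purely algebraic hypothesis. In analogy with commutative algebra, call a frame $L$ \emph{flat} if $L\oplus-$ preserves embeddings. Locally compact frames are flat by a theorem of Hyland \cite{Hyl81}. We prove that every flat frame is spatial, and more precisely that
\[
\text{locally compact}\ \Longrightarrow\ \text{flat}\ \Longrightarrow\ \text{productively spatial}\ \Longrightarrow\ \text{spatial}.
\]
None of these implications is reversible. Nevertheless, the first two properties can be expressed through the third. A frame is flat iff it is productively spatial in every forcing extension (Theorem~\ref{thm:flat}), and it is locally compact iff its frame of Scott closed sets is productively spatial (Theorem~\ref{thm:lc}).

Our last aim is to answer the questions of \cite[Rem.~4.17]{BMRS25} concerning the axiom of choice (AC). We show that AC is equivalent to N\"obeling's Spatiality Theorems \cite{Noeb54}, to spatiality of locally compact $\TD$-algebras, and to the existence of maximal ideals in nontrivial compact spatial frames. The remaining questions of that remark have negative answers by a theorem of Banaschewski \cite{Ban85}. We work in ZFC, except in Section~\ref{sec:AC}, where we work in ZF.

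\section{Preliminaries}

For frames we follow \cite{Joh82,PP12}. A \emph{point} of a frame $L$ is a frame homomorphism $L\to2$, and $L$ is \emph{spatial} if its points are jointly one-to-one. Equivalently, whenever $u\nleq v$ there is a meet-prime $p\ge v$ with $u\nleq p$. A \emph{cover} of $u\in L$ is a set $S\se L$ with $u\le\bigvee S$, and a \emph{base} of $L$ is a join-dense subset. We write $v\ll u$ if each cover of $u$ contains a finite cover of $v$. The frame $L$ is \emph{compact} if $1\ll1$, and \emph{locally compact} if $u=\bigvee\{v\mid v\ll u\}$ for each $u$. An \emph{embedding} is a one-to-one frame homomorphism.

Each element of the coproduct $L\oplus N$ is a join of elements $u\oplus n$, and $\oplus$ distributes over joins in each argument. Frame homomorphisms $g\colon L\to K$ and $h\colon N\to K$ induce the frame homomorphism $L\oplus N\to K$ with $u\oplus n\mapsto g(u)\wedge h(n)$. In particular, each element $y$ of a space $Y$ gives a frame homomorphism
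\[
\ev_y\colon L\oplus\Om(Y)\to L,\qquad \ev_y\Big(\bigvee_i u_i\oplus V_i\Big)=\bigvee\{u_i\mid y\in V_i\}.
\]
The canonical map $\Om(X)\oplus\Om(Y)\to\Om(X\times Y)$ is an isomorphism iff its domain is spatial, and this is so when one of the spaces is locally compact (see, e.g., \cite[II.2.13]{Joh82}).

\begin{definition}
A frame $L$ is
\begin{enumerate}
\item \emph{productively spatial} if $L\oplus N$ is spatial for each spatial frame $N$;
\item \emph{flat} if $L\oplus e\colon L\oplus N\to L\oplus N'$ is an embedding for each embedding $e\colon N\to N'$.\footnote{In localic terms, product with $L$ preserves surjections. This should not be confused with flatness of the underlying suplattice in the sense of \cite{JT84}, nor with flatness of a sublocale.}
\end{enumerate}
\end{definition}

Since $L\oplus2\cong L$, productively spatial frames are spatial. By \cite{Hyl81}, product with a locally compact locale has a right adjoint. It therefore preserves epimorphisms of locales, which correspond to embeddings of frames. We thus have:

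\begin{theorem}[Hyland]\label{thm:hyland}
Locally compact frames are flat.
\end{theorem}

An \emph{MT-algebra} is a complete boolean algebra $M$ with an interior operator. Its fixpoints, the \emph{open} elements, form a subframe $\O(M)$, and each subframe of a complete boolean algebra arises in this way. Complements of open elements are \emph{closed}. We say that $M$ is an MT-algebra \emph{over} $L$ if $\O(M)\cong L$, in which case we identify the two frames. An MT-algebra is \emph{spatial} if it is atomic, or equivalently if it is isomorphic to the powerset algebra $\P(X)$ of a space. For an element $a$ of a complete boolean algebra $B$, we write $B_a$ for the complete boolean algebra $\{b\mid b\le a\}$. The map $b\mapsto a\wedge b$ is a frame homomorphism $B\to B_a$.

A \emph{$\TD$-element} of $M$ is one of the form $u\wedge\neg v$ with $u,v$ open. We call $M$ a \emph{$\TD$-algebra} if these elements are join-dense, and a \emph{$T_1$-algebra} if the closed elements are. A frame is \emph{subfit} if $u\nleq v$ implies that $u\vee c=1\ne v\vee c$ for some $c$. The \emph{Funayama envelope} $\F L$ of a frame $L$ is the MacNeille completion of its boolean envelope. The following result does not require choice.

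\begin{theorem}[{\cite[Sec.~4, Thms.~6.5 and 6.17]{BR23}}]\label{thm:fun}
For each frame $L$, $\F L$ is a $\TD$-algebra over $L$. It is a $T_1$-algebra iff $L$ is subfit.
\end{theorem}

An element $k\in M$ is \emph{compact} if $k\le\bigvee S$ with $S\se\O(M)$ implies $k\le\bigvee F$ for some finite $F\se S$. The algebra $M$ is \emph{compact} if $1$ is compact. It is \emph{locally compact} if each open $u$ is the join of those open $v$ for which $v\le k\le u$ for some compact $k$.

\section{Bounded elements and spatiality}

In this section, we introduce a common weakening of spatiality and local compactness of MT-algebras, and show that it is enough to produce points of a frame. It is modeled on the bounded, or relatively compact, subsets of a space \cite{Lam73}.

\begin{definition}\label{def:bounded}
Let $g\colon L\to B$ be a frame homomorphism into a complete boolean algebra.
\begin{enumerate}
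\item An element $k\in B$ is \emph{bounded in} $u\in L$ if each cover of $u$ has a finite subset $F$ with $k\le g(\bigvee F)$.
\item We call $g$ \emph{boundedly generated} if, for each $u\in L$, the join of the elements bounded in $u$ is $g(u)$.
\end{enumerate}
For an MT-algebra $M$, these notions refer to the inclusion $\O(M)\to M$.
\end{definition}

The elements bounded in $u$ form a downset lying below $g(u)$. Therefore, $g$ is boundedly generated iff each nonzero $a\le g(u)$ lies above a nonzero element bounded in $u$. Atoms and compact elements below an open $u$ are bounded in $u$, so spatial MT-algebras and locally compact MT-algebras are boundedly generated.

\begin{proposition}\label{prop:scattered}
For a frame $L$, the following are equivalent.
\begin{enumerate}
\item Every MT-algebra over $L$ is boundedly generated.
\item Every frame homomorphism from $L$ into a complete boolean algebra is boundedly generated.
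\item If $q\colon L\to Q$ is an onto frame homomorphism and $q(u)\ne0$, then there are $v,v'\in L$ such that $q(v)\nleq q(v')$ and each cover of $u$ has a finite subset $F$ with $q(v)\le q(v'\vee\bigvee F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2) Given $g\colon L\to B$, the embedding $v\mapsto(v,g(v))$ makes $\F L\times B$ an MT-algebra over $L$. If $(k',k)$ is bounded in $u$, then so is $k$ with respect to $g$. Since the second projection preserves joins, $g$ is boundedly generated.

(2)$\Rightarrow$(3) Applying (2) to $L\to Q\to\F Q$ gives a nonzero element bounded in $u$. As $\F Q$ is a $\TD$-algebra, we may take it to be of the form $q(v)\wedge\neg q(v')$. Then $v,v'$ are as required.

(3)$\Rightarrow$(1) Let $M$ be an MT-algebra over $L$ and $0\ne a\le u\in L$. Let $Q$ be the image of $q\colon L\to M_a$, $q(v)=a\wedge v$. Then $q(u)=a\ne0$. For $v,v'$ as in (3), the element $a\wedge v\wedge\neg v'$ is nonzero and bounded in $u$.
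\end{proof}

\begin{definition}
A frame is \emph{boundedly scattered} if it satisfies the conditions of Proposition~\ref{prop:scattered}.
\end{definition}

The name reflects condition (3), which says that each nonvoid sublocale of an open $u$ has a nonvoid locally closed part that is bounded in $u$.

\begin{remark}\label{rem:transfer}
We will meet two variants of boundedness, in Definitions~\ref{def:fbounded} and~\ref{def:stable}. Both are inherited by smaller elements, and both make sense for an arbitrary $g\colon L\to B$, on reading each open $v$ as $g(v)$ when it is compared with an element of $B$. The proof of (1)$\Rightarrow$(2) applies to them without change.
\end{remark}

The next proof follows the Scott open filter argument of Hofmann and Lawson \cite{HL78}. Interpolation is not available, and a descending sequence of $\TD$-elements takes its place.

\begin{theorem}\label{thm:spatial}
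If $\F L$ is boundedly generated, then $L$ is spatial. In particular, boundedly scattered frames are spatial.
\end{theorem}

\begin{proof}
Let $u_0\nleq v_0$ in $L$. Then $c_0:=u_0\wedge\neg v_0$ is nonzero. Since $\F L$ is a boundedly generated $\TD$-algebra, we can recursively choose nonzero $\TD$-elements $c_n=u_n\wedge\neg v_n$ such that $c_{n+1}\le c_n$ and $c_{n+1}$ is bounded in $u_n$. Set
\[
G=\{w\in L\mid c_n\le w\text{ for some }n\}.
\]
Then $G$ is a filter containing $u_0$. It does not contain $v_0$ because $0\neq c_n\le\neg v_0$ for all~$n$.

Let $S\se L$ be directed with $\bigvee S\in G$, say $c_n\le\bigvee S$. Then $S\cup\{v_n\}$ is a cover of $u_n$, so $c_{n+1}\le v_n\vee s$ for some $s\in S$. Since $c_{n+1}\le\neg v_n$, we get $c_{n+1}\le s$, and hence $s\in G$. Thus, $L\setminus G$ is closed under directed joins, and by Zorn's Lemma it has a maximal element $p\ge v_0$. If $w,w'\nleq p$, then $p\vee w$ and $p\vee w'$ are in $G$, so $p\vee(w\wedge w')\in G$, and hence $w\wedge w'\nleq p$. Also $u_0\nleq p$ since $u_0\in G$. Consequently, $p$ is a meet-prime element separating $u_0$ from $v_0$.
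\end{proof}

\begin{remark}
If $v\ll u$, then $v$ is bounded in $u$. So Theorem~\ref{thm:spatial} applies to every locally compact frame. Local compactness of $\F L$ would be too strong a hypothesis for this purpose. Indeed, the chain $L=[0,1]$ is a locally compact frame, but $\F L$ is atomless, and hence is not locally compact by \cite[Thm.~4.14]{BMRS25}.
\end{remark}

\section{Productively spatial frames}

We now prove that productively spatial frames and boundedly scattered frames are the same, and derive the spatiality of flat frames. We then extend the characterization from products to pullbacks. The first lemma is a version of the tube lemma.

\begin{lemma}\label{lem:tube}
If $L$ is boundedly scattered, then for each space $Y$ the maps $\ev_y$, $y\in Y$, are jointly one-to-one.
\end{lemma}

\begin{proof}
Let $w=\bigvee_i u_i\oplus V_i$, and suppose $\ev_y(u\oplus V)\le\ev_y(w)$ for all $y$. It suffices to show that $u\oplus V\le w$. Let $B=\F(L\oplus\Om(Y))$ and define $g\colon L\to B$ by $g(v)=v\oplus1$. If $u\oplus V\nleq w$, then there is a nonzero $k\le(u\oplus V)\wedge\neg w$ bounded in $u$.

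For $y\in V$, the set $\{u_i\mid y\in V_i\}$ is a cover of $u$. Therefore, there is a finite set $F$ of indices such that $k\le\bigvee_{i\in F}u_i\oplus1$ and $y\in W_y:=\bigcap_{i\in F}V_i$. Then
\[
k\wedge(1\oplus W_y)\le\bigvee_{i\in F}u_i\oplus V_i\le w,
\]
so $k\wedge(1\oplus W_y)=0$ because $k\le\neg w$. But $k\le1\oplus V\le\bigvee_{y\in V}1\oplus W_y$. Thus, $k=0$, a contradiction.
\end{proof}

For the converse we test $L$ against the space of all covers of a given element.\footnote{Test spaces built from open covers are familiar in general topology; see, e.g., \cite{DK70,AZ18}. What matters here is that the frame of such a space has a homomorphism into the part of an MT-algebra that contains no nonzero bounded element.} Note that $L$ is not assumed to have any points.

\begin{lemma}\label{lem:test}
Let $D$ be a base of a frame $L$. If the maps $\ev_y$, $y\in Y$, are jointly one-to-one for each subspace $Y$ of the Cantor cube $2^D$, then $L$ is boundedly scattered.
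\end{lemma}

\begin{proof}
Let $M$ be an MT-algebra over $L$, let $u\in L$, and set
\[
a=u\wedge\neg\bigvee\{k\in M\mid k\text{ is bounded in }u\}.
\]
We must show that $a=0$. Identify $2^D$ with $\P(D)$, and let
\[
Y=\Big\{J\se D\ \Big|\ u\le\bigvee J\Big\}\quad\text{and}\quad E_d=\{J\se D\mid d\in J\}\quad(d\in D).
\]
The sets $E_d$ freely generate the boolean algebra of clopen subsets of $2^D$, and $\Om(2^D)$ is the frame of ideals of this algebra. Therefore, there is a frame homomorphism $\psi\colon\Om(2^D)\to M_a$ with
\[
\psi(E_d)=a\wedge\neg d\quad\text{for all }d\in D.
\]

We claim that $\psi(O)=a$ for each open $O\supseteq Y$. Set $k=a\wedge\neg\psi(O)$ and let $J\in Y$. Each superset of $J$ in $\P(D)$ belongs to $Y$, so $\bigcap_{d\in J}E_d\se O$. By compactness of $2^D$, there is a finite $F\se J$ with $\bigcap_{d\in F}E_d\se O$. Applying $\psi$ gives $a\wedge\neg\bigvee F\le\psi(O)$, that is, $k\le\bigvee F$. Since $D$ is a base, each cover of $u$ is refined by a member of $Y$. Thus, $k$ is bounded in $u$. As $k\le a$, we obtain $k=0$, proving the claim.

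Now let $O,O'$ be open with $O\cap Y\se O'$. For each clopen $C\se O$, the open set $(2^D\setminus C)\cup O'$ contains $Y$, so the claim yields $\psi(C)\le\psi(O')$. Hence, $\psi(O)\le\psi(O')$. It follows that $O\cap Y\mapsto\psi(O)$ is a well-defined frame homomorphism $\Om(Y)\to M_a$. We thus have a frame homomorphism
\[
h\colon L\oplus\Om(Y)\to M_a,\qquad h(v\oplus(O\cap Y))=v\wedge\psi(O).
\]
Set $w=\bigvee_{d\in D}d\oplus(E_d\cap Y)$. For each $J\in Y$ we have $\ev_J(u\oplus1)=u\le\bigvee J=\ev_J(w)$. By assumption, $u\oplus1\le w$. Consequently,
\[
a=h(u\oplus1)\le h(w)=\bigvee_{d\in D}(d\wedge a\wedge\neg d)=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For a frame $L$ with a base $D$, the following are equivalent.
\begin{enumerate}
\item $L$ is productively spatial.
\item $L\oplus\Om(Y)$ is spatial for each subspace $Y$ of $2^D$.
\item $L\oplus e$ is an embedding for each embedding $e$ between spatial frames.
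\item $L$ is boundedly scattered; that is, every MT-algebra over $L$ is boundedly generated.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) This is clear.

(2)$\Rightarrow$(4) A subspace $Y$ of $2^D$ is Hausdorff, hence sober. So each point of $L\oplus\Om(Y)$ has the form $x\circ\ev_y$ with $x$ a point of $L$ and $y\in Y$. By (2), the maps $\ev_y$ are jointly one-to-one, and Lemma~\ref{lem:test} applies.

(4)$\Rightarrow$(1) Let $Y$ be a space. By Lemma~\ref{lem:tube}, $L\oplus\Om(Y)$ embeds into a power of $L$. By Theorem~\ref{thm:spatial}, $L$ is spatial, and hence so is $L\oplus\Om(Y)$.

(1)$\Rightarrow$(3) Let $e\colon N\to N'$ be an embedding with $N$ spatial. Each point of $L\oplus N$ factors through $x\oplus N\colon L\oplus N\to N$ for some point $x$ of $L$. By (1), the maps $x\oplus N$ are jointly one-to-one, and hence so are the maps $e\circ(x\oplus N)=(x\oplus N')\circ(L\oplus e)$. Thus, $L\oplus e$ is one-to-one.

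(3)$\Rightarrow$(4) Let $Y$ be a space and $e\colon\Om(Y)\to\P(Y)$ the inclusion. Then
\[
(L\oplus e)(w)=\bigvee_{y\in Y}\ev_y(w)\oplus\{y\}.
\]
By (3), the maps $\ev_y$ are jointly one-to-one, and Lemma~\ref{lem:test} applies.
\end{proof}

Flat frames satisfy (3), so we obtain:

\begin{corollary}[Spatiality of flat frames]\label{cor:flat}
Every flat frame is productively spatial, and hence spatial.
\end{corollary}

\begin{remark}
The algebra $\P(X)$ is boundedly generated for every space $X$. So when $L=\Om(X)$, the whole content of (4) lies in the nonspatial MT-algebras over $L$. It is not enough to consider the Funayama envelope, since $\F\Om(\mathbb Q)\cong\P(\mathbb Q)$ while $\Om(\mathbb Q)$ is not productively spatial.
\end{remark}

We turn to pullbacks. Continuous maps $f\colon X\to Z$ and $p\colon Y\to Z$ give an onto frame homomorphism
\[
\pi_p\colon\Om(X)\oplus_{\Om(Z)}\Om(Y)\to\Om(X\times_ZY).
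\]
Its domain is the pushout of frames, in which $f^{-1}(W)\oplus1=1\oplus p^{-1}(W)$ for all $W\in\Om(Z)$. The pullback of spaces is a pullback of locales iff $\pi_p$ is an isomorphism.

\begin{definition}\label{def:fbounded}
Let $M$ be an MT-algebra over $\Om(X)$ and $U\in\Om(X)$. An element $k\in M$ is \emph{$f$-bounded in} $U$ if there is $W\in\Om(Z)$ such that $k\le U\wedge f^{-1}(W)$ and the following holds. Whenever $z\in W$ and $J\se\Om(X)$ covers the set $U\cap f^{-1}(z)$, there are an open $W'\ni z$ and a finite $F\se J$ with $k\wedge f^{-1}(W')\le\bigvee F$.
\end{definition}

\begin{theorem}\label{thm:maps}
For a continuous map $f\colon X\to Z$, the following are equivalent.
\begin{enumerate}
\item $\pi_p$ is an isomorphism for each continuous $p\colon Y\to Z$.
\item In every MT-algebra over $\Om(X)$, each open $U$ is the join of the elements $f$-bounded in $U$.
\end{enumerate}
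\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1) Let $w=\bigvee_iU_i\oplus V_i$, and suppose $\pi_p(U\oplus V)\se\pi_p(w)$ but $U\oplus V\nleq w$. By Remark~\ref{rem:transfer}, the Funayama envelope of the pushout contains a nonzero $k\le(U\oplus V)\wedge\neg w$ that is $f$-bounded in $U$, as witnessed by some $W$. For $y\in V\cap p^{-1}(W)$, the family $\{U_i\mid y\in V_i\}$ covers $U\cap f^{-1}(p(y))$. So there are an open $W'\ni p(y)$ and a finite $F\se\{i\mid y\in V_i\}$ with
\[
k\wedge(1\oplus p^{-1}(W'))=k\wedge(f^{-1}(W')\oplus1)\le\bigvee_{i\in F}U_i\oplus1.
\]
For the neighborhood $O_y=p^{-1}(W')\cap\bigcap_{i\in F}V_i$ of $y$ we get $k\wedge(1\oplus O_y)\le w$, and hence $k\wedge(1\oplus O_y)=0$. Since $k\le1\oplus(V\cap p^{-1}(W))\le\bigvee_y1\oplus O_y$, it follows that $k=0$, a contradiction.

(1)$\Rightarrow$(2) Let $M$ be an MT-algebra over $\Om(X)$, let $U$ be open, and let $a$ be the complement in $U$ of the join of the elements $f$-bounded in $U$. Let $\Sigma$ be the set of all subsets of $\Om(X)$, with basic open sets $E_F=\{J\mid F\se J\}$ for $F$ finite. Then $\Sigma$ is locally compact, so $\Om(Z\times\Sigma)\cong\Om(Z)\oplus\Om(\Sigma)$. Moreover, $\Om(\Sigma)$ is the free frame on the generators $E_{\{V\}}$. Therefore, there is a frame homomorphism
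\[
\psi\colon\Om(Z\times\Sigma)\to M_a,\qquad\psi(W\times E_F)=a\wedge f^{-1}(W)\wedge\neg\bigvee F.
\]
Let $Y=\{(z,J)\in Z\times\Sigma\mid J\text{ covers }U\cap f^{-1}(z)\}$, and let $p\colon Y\to Z$ be the projection.

Suppose $O$ is open and $(W\times E_F)\cap Y\se O$. We show that $k:=\psi(W\times E_F)\wedge\neg\psi(O)$ is $f$-bounded in $U$, with witness $W$. If $z\in W$ and $J$ covers $U\cap f^{-1}(z)$, then $(z,J\cup F)\in O$. So $W'\times E_G\se O$ for some open $W'\ni z$ and finite $G\se J\cup F$. Applying $\psi$ gives $k\wedge f^{-1}(W')\le\bigvee G$. Since $k$ is disjoint from $\bigvee F$, we may replace $G$ by $G\setminus F\se J$, as required. Because $k\le a$, we conclude that $k=0$.

Thus, $O'\cap Y\se O$ implies $\psi(O')\le\psi(O)$, and so $\psi$ factors through $\Om(Y)$. The resulting map sends $p^{-1}(W)$ to $a\wedge f^{-1}(W)$. Together with $V\mapsto a\wedge V$, it therefore induces a frame homomorphism $h$ from the pushout to $M_a$. Set
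\[
w=\bigvee_{V\in\Om(X)}V\oplus\big((Z\times E_{\{V\}})\cap Y\big).
\]
By the definition of $Y$, $\pi_p(U\oplus1)\se\pi_p(w)$. By (1), $U\oplus1\le w$, and hence $a=h(U\oplus1)\le h(w)=0$.
\end{proof}

\section{Flat frames and forcing}

In this section, we characterize flat frames. To do so, we allow covers whose membership relation takes values in a complete boolean algebra.

\begin{definition}\label{def:stable}
Let $L$ be a frame and $u\in L$.
\begin{enumerate}
\item For a complete boolean algebra $A$, an \emph{$A$-cover} of $u$ is a map $\varphi\colon L\to A$ such that $u\oplus1\le\bigvee_{v\in L}v\oplus\varphi(v)$ in $L\oplus A$.
\item An element $k$ of an MT-algebra over $L$ is \emph{stably bounded in} $u$ if, for each $A$ and each $A$-cover $\varphi$ of $u$, the element
\[
\|k\|_\varphi:=\bigvee\Big\{\bigwedge\varphi[F]\ \Big|\ F\se L\text{ finite and }k\le\bigvee F\Big\}
\]
is the top of $A$.
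\end{enumerate}
\end{definition}

Restricting to $A=2$ gives back Definition~\ref{def:bounded}.

For a nontrivial complete boolean algebra $A$, let $V^A$ be the boolean-valued model of ZFC. The interpretation $L^A$ of $L$ is the frame in $V^A$ generated by the elements of $L$, subject to preservation of finite meets and of the joins of ground model subsets of $L$. We use the following standard facts on change of base, applied to the topos of sheaves on $A$, which is equivalent to the category of sets of $V^A$ (see \cite[Ch.~VI]{JT84} or \cite[Sec.~C1.6]{Joh02}).
\begin{itemize}
\item Taking global elements is an equivalence between frames in $V^A$ and frames $N$ equipped with a homomorphism $A\to N$. Under it, embeddings correspond to embeddings, and coproducts to pushouts over $A$.
\item The frame $L^A$ corresponds to $L\oplus A$, with the generator $v$ corresponding to $v\oplus1$. If $J$ is a set of generators in $V^A$ such that $v\in J$ has truth value $\varphi(v)$, then $\bigvee J$ corresponds to $\bigvee_vv\oplus\varphi(v)$.
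\end{itemize}

\begin{theorem}\label{thm:flat}
For a frame $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is flat.
\item For each nontrivial complete boolean algebra $A$, it holds in $V^A$ that $L^A$ is productively spatial.
\item In every MT-algebra over $L$, each open $u$ is the join of the elements stably bounded in $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) An embedding $e$ in $V^A$ corresponds to an embedding $N\to N'$. Since $(L\oplus A)\oplus_AN\cong L\oplus N$, the map $L^A\oplus e$ corresponds to the embedding $L\oplus N\to L\oplus N'$. Thus, $L^A$ is flat in $V^A$, where Corollary~\ref{cor:flat} applies.

(2)$\Rightarrow$(3) Suppose (3) fails for $M$ and $u$. Then there is a nonzero $a\le u$ such that no nonzero $k\le a$ is stably bounded in $u$. For each such $k$, choose $A_k$ and an $A_k$-cover $\varphi_k$ of $u$ with $\|k\|_{\varphi_k}\ne1$. Composition with a frame homomorphism between complete boolean algebras preserves covers of $u$ and commutes with the formation of $\|k\|_\varphi$. So, relativizing $A_k$ to $\neg\|k\|_{\varphi_k}$, we may assume that $A_k$ is nontrivial and $\|k\|_{\varphi_k}=0$. Each $A_k$ is a complete subalgebra of the MacNeille completion $A$ of their free product. We may therefore assume that $A_k=A$ for all $k$.

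We now argue in $V^A$. Each $\varphi_k$ defines a set $J_k$ of generators which covers $u$ in $L^A$. The truth value of the statement that $k\le\bigvee F$ for some finite $F\se J_k$ is $\|k\|_{\varphi_k}=0$. Let $B$ be the MacNeille completion of the ground model algebra $M_a$. Since MacNeille completions preserve existing joins, $v\mapsto a\wedge v$ extends to a frame homomorphism $g\colon L^A\to B$, and $g(u)=a\ne0$. By (2), Theorem~\ref{thm:main}, and Proposition~\ref{prop:scattered}, some nonzero element of $B$ is bounded in $u$. Since $M_a$ is join-dense in $B$, so is some nonzero $k\in M_a$. This contradicts the property of $J_k$ just noted.

(3)$\Rightarrow$(1) Let $e\colon N\to N'$ be an embedding. Composing with $N'\to\F N'$, we may assume that $e$ is the inclusion of a subframe $N$ into a complete boolean algebra $A$. Let $w\in L\oplus N$, and write $w=\bigvee_vv\oplus\varphi(v)$ with $\varphi\colon L\to N$. Suppose $u\oplus n\le w$ holds after applying $L\oplus e$. It suffices to show that it holds in $L\oplus N$. If not, then by Remark~\ref{rem:transfer} there is a nonzero $k\le(u\oplus n)\wedge\neg w$ in $\F(L\oplus N)$ that is stably bounded in $u$. Since $v\mapsto n\wedge\varphi(v)$ is an $A_n$-cover of $u$,
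\[
n\le\bigvee\Big\{\bigwedge\varphi[F]\ \Big|\ F\se L\text{ finite and }k\le\Big(\bigvee F\Big)\oplus1\Big\}.
\]
This holds in $A$, and hence in the subframe $N$. For each such $F$ we have $k\wedge(1\oplus\bigwedge\varphi[F])\le w$, so this meet is $0$. Therefore, $k=k\wedge(1\oplus n)=0$, a contradiction.
\end{proof}

\section{Comparison with local compactness}

We next show that local compactness is itself a form of productive spatiality. We then specialize our results to regular frames, and show that the implications displayed in the introduction are strict.

For a frame $L$, let $\Gamma L$ be the lattice of \emph{Scott closed} subsets of $L$, that is, of downsets closed under directed joins. It is a frame, namely the frame of the upper powerlocale of $L$. Each map from $L$ to a frame that preserves finite meets and directed joins extends along $v\mapsto\dn v$ to a frame homomorphism on $\Gamma L$ (see \cite{Ban88}; this is an instance of \cite[II.2.11]{Joh82}).

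\begin{theorem}\label{thm:lc}
For a frame $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is locally compact.
\item $\Gamma L$ is flat.
\item $\Gamma L$ is productively spatial.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) The Scott topology of a continuous lattice is completely distributive \cite[Thm.~II-1.14]{GH+03}, and hence so is its order dual. Thus, $\Gamma L$ is locally compact, and Theorem~\ref{thm:hyland} applies.

(2)$\Rightarrow$(3) This is Corollary~\ref{cor:flat}.

(3)$\Rightarrow$(1) Let $B$ be the MacNeille completion of the boolean subalgebra of $\P(L)$ generated by the principal downsets. The nonempty sets of the form
\begin{equation}\label{eq:basic}
k=\dn v\setminus(\dn v_1\cup\dots\cup\dn v_n)\tag{$*$}
\end{equation}
are join-dense in $B$, and such a set is nonempty iff it contains $v$.

The map $L\to B$ given by $v\mapsto\dn v$ preserves finite meets. To see that it preserves directed joins, let $S$ be directed, and let $k\se\dn\bigvee S$ be a nonempty set as in \eqref{eq:basic}. Then $v=\bigvee_{s\in S}(v\wedge s)$ and $v\nleq v_i$ for each $i$. By directedness, there is $s\in S$ with $v\wedge s\nleq v_i$ for each $i$, so $k$ meets $\dn s$. Thus, $\dn\bigvee S$ is the join in $B$ of the sets $\dn s$. We obtain a frame homomorphism $g\colon\Gamma L\to B$ with $g(\dn v)=\dn v$, which is boundedly generated by Theorem~\ref{thm:main} and Proposition~\ref{prop:scattered}.

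Let $u\in L$ and $u'=\bigvee\{v\mid v\ll u\}$. If $u\nleq u'$, then there is a nonempty $k\se\dn u\setminus\dn u'$ as in \eqref{eq:basic} that is bounded in $\dn u$. If $S$ is a directed cover of $u$, then $\{\dn s\mid s\in S\}$ is a directed cover of $\dn u$ in $\Gamma L$, so $v\in k\se\dn s$ for some $s\in S$. Therefore, $v\ll u$, and so $v\le u'$. This contradicts $v\in k$.
\end{proof}

We recall that $r\prec v$ means $r^*\vee v=1$, where $r^*$ is the pseudocomplement of $r$, and that a frame is \emph{regular} if $v=\bigvee\{r\mid r\prec v\}$ for all $v$. For frames of completely regular spaces, the equivalence of (2) and (3) below is Isbell's theorem \cite[Thm.~4]{Isb81}.

\begin{theorem}\label{thm:regular}
For a regular frame $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is flat.
\item $L$ is productively spatial.
\item For each $c\ne1$ there is $d>c$ such that the frame $[c,d]$ is locally compact.
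\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) This is Corollary~\ref{cor:flat}.

(2)$\Rightarrow$(3) The frame $Q=[c,1]$ is regular, and we compute $^*$, $\prec$, and $\ll$ in $Q$. Let $B=\{v\in Q\mid v=v^{**}\}$ be its booleanization, and define $g\colon L\to B$ by $g(v)=(v\vee c)^{**}$. By Theorem~\ref{thm:main}, some $d\in B$ with $d>c$ is bounded in $1$. If $S\se Q$ is a directed cover of $1$, then so is $\{r\in Q\mid r\prec s\text{ for some }s\in S\}$. Hence, $d\le r^{**}\le s$ for some $r\prec s\in S$. Thus, $d\ll1$.

Now let $r\prec v\le d$ in $Q$, and let $S\se Q$ be a directed cover of $v$. Then $r^*\vee\bigvee S=1$, so $d\le r^*\vee s$ for some $s\in S$, and hence $r\le s$. Therefore, $r\ll v$. By regularity, $[c,d]$ is locally compact.

(3)$\Rightarrow$(1) Let $e\colon N\to N'$ be an embedding, and suppose $(L\oplus e)(w)\le(L\oplus e)(w')$ while $a:=w\wedge\neg w'$ is nonzero in $B=\F(L\oplus N)$. Let $c$ be the largest element of $L$ with $a\wedge(c\oplus1)=0$. Then $c\ne1$. For $d$ as in (3), the element $b:=a\wedge(d\oplus1)$ is nonzero. The homomorphism $L\oplus N\to B_b$ given by $x\mapsto b\wedge x$ sends $c\oplus1$ to $0$ and $d\oplus1$ to the top. So it factors through $q\oplus N$, where $q\colon L\to[c,d]$ is given by $q(v)=(v\vee c)\wedge d$. Since $[c,d]$ is flat by Theorem~\ref{thm:hyland}, we have $(q\oplus N)(w)\le(q\oplus N)(w')$. Thus, $b=b\wedge w\le w'$, contradicting $0\ne b\le\neg w'$.
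\end{proof}

For instance, the frame of the subspace $\{(0,0)\}\cup\{(x,y)\mid x>0\}$ of $\R^2$ is flat but not locally compact. We now show that (2) implies neither (1) nor (3) for Hausdorff spaces.

\begin{example}
Let $X$ be the real line with Nj\aa stad's $\alpha$-topology \cite{Nja65}. Its open sets are the sets $O\setminus H$, where $O$ is open and $H$ is nowhere dense in $\R$. In what follows, closures, interiors, and nowhere density refer to the usual topology. The space $X$ is Hausdorff and has no isolated points. Each infinite set contains an infinite nowhere dense set, which is closed and discrete in $X$. So compact subsets of $X$ are finite, and no nonempty open subspace is locally compact. Since a sober space is locally compact iff its frame is \cite{HL78}, the frame $L=\Om(X)$ does not satisfy Theorem~\ref{thm:regular}(3).

To see that $L$ is productively spatial, let $M$ be an MT-algebra over $L$ and $0\ne a\le U\in L$. We find a nonzero $k\le a$ bounded in $U$. Write $H^c=\R\setminus H$.
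\begin{itemize}
\item Suppose $a\nleq H^c$ for some nowhere dense $H$. The open sets $H^c\cup\{r\}$, $r\in H$, cover $X$, so $k:=a\wedge(H^c\cup\{r\})\wedge\neg H^c$ is nonzero for some $r\in H$. For $V\in L$, we have $k\le V$ if $r\in V$, and $k\wedge V=0$ otherwise. Thus, $r\in U$ and $k$ is bounded in $U$.
\item Suppose $a\le H^c$ for all nowhere dense $H$. Then $a\wedge O\le O\setminus H$ for all $O$ and $H$. If $U=O\setminus H$, then $a\le O\setminus\overline H$. So there is a bounded open interval $I$ such that $\overline I\se U$ and $k:=a\wedge I$ is nonzero. If the sets $O_i\setminus H_i$ cover $U$, then finitely many $O_i$ cover $\overline I$, and $k$ lies below the join of the corresponding sets $O_i\setminus H_i$. Thus, $k$ is bounded in $U$.
\end{itemize}

To see that $L$ is not flat, let $P$ range over the nonempty perfect nowhere dense subsets of $\R$, and let $N'=\prod_P\RO(P)$ be the product of their regular open algebras. Let $q\colon\Om(\R)\to N'$ be the frame homomorphism whose $P$-th coordinate sends $O$ to the regularization of $O\cap P$ in $P$. Let $N$ be its image and $e\colon N\to N'$ the inclusion. Set
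\[
w=\bigvee\{O\oplus q(O')\mid O,O'\in\Om(\R)\text{ are disjoint}\}\in L\oplus N.
\]
Each nonempty open interval contains some $P$, so $q(O)=0$ only if $O=\varnothing$. It follows that if $q(O)=q(O')$, then $O$ and $O'$ meet the same open sets, and hence have the same closure. Thus, $q(O)\mapsto\operatorname{int}\overline O$ is a frame homomorphism $N\to\RO(\R)$. So is the map $L\to\RO(\R)$ given by $O\setminus H\mapsto\operatorname{int}\overline O$. The induced map $L\oplus N\to\RO(\R)$ sends $w$ to $0$, and so $w\ne1$.

On the other hand, $w':=(L\oplus e)(w)$ is the top. Indeed, let $1_P\in N'$ have $1$ in the coordinate $P$ and $0$ elsewhere. If $I$ is an open interval with $\overline I\cap P=\varnothing$, then $1_P\le q(\R\setminus\overline I)$, so $I\oplus1_P\le w'$. Hence, $P^c\oplus1_P\le w'$. For $r\in P$ and an open interval $I\ni r$, we have $P^c\cup\{r\}\se P^c\cup I$, and therefore
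\[
(P^c\cup\{r\})\oplus\big(1_P\wedge q(\R\setminus\overline I)\big)\le w'.
\]
Since $r$ is not isolated in $P$, we have $1_P\le q(\R\setminus\{r\})$. So taking the join over $I$ gives $(P^c\cup\{r\})\oplus1_P\le w'$. Taking joins over $r$ and then over $P$ yields $w'=1$. Consequently, $L\oplus e$ is not one-to-one.
\end{example}

\section{Spatiality theorems and AC}\label{sec:AC}

In this last section, we work in ZF and answer the questions of \cite[Rem.~4.17]{BMRS25}. The difficulty is to find a suitable space that is provably compact without choice. We obtain one from a linear order, and then use H.~Rubin's theorem that in ZF, AC holds if every linearly ordered set can be well-ordered (see \cite[Thm.~9.1]{Jec73}).

Let $\Lambda$ be a linearly ordered set, and let $T$ be the tree of one-to-one functions from ordinals to $\Lambda$, ordered by extension. By Hartogs' theorem, $T$ is a set. We call the sets $\up\tau$ \emph{cones}. Two cones are nested or disjoint. We topologize $T$ by taking as basic open sets
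\[
T\setminus(\up\tau_1\cup\dots\cup\up\tau_n),
\]
where $n\ge0$ and the domain of each $\tau_i$ is a successor ordinal. Open sets are downsets, and basic open sets are closed under unions of nonempty chains. Each cone $\up\sigma$ is closed, being the intersection of the cones of the initial segments of $\sigma$ of successor length. Hence, $T$ is a $T_0$-space.

\begin{lemma}\label{lem:compact}
Each basic open subset of $T$ is compact. In particular, $T$ is compact.
\end{lemma}

\begin{proof}
Suppose $\mathcal U$ is an open cover of a basic open set $U$ with no finite subcover. Let $\mathcal E$ consist of the finite intersections of sets $T\setminus V$, where $V$ is basic open and contained in a member of $\mathcal U$; we include the empty intersection $T$. Each $E\in\mathcal E$ is a finite union of cones and meets $U$, while $U\cap\bigcap\mathcal E=\varnothing$. Call $\sigma\in T$ \emph{good} if $\up\sigma\cap U\cap E\ne\varnothing$ for all $E\in\mathcal E$. The empty function is good, and good elements lie in $U$ since $U$ is a downset.

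Let $\sigma$ be good. There is $E\in\mathcal E$ with $\sigma\notin E$. Then $\up\sigma\cap E$ is contained in the union of the cones of finitely many immediate successors of $\sigma$. Every good immediate successor of $\sigma$ is among these. At least one of them is good, because $\mathcal E$ is closed under finite intersections. Thus, the good immediate successors of $\sigma$ form a nonempty finite set, and we let $\sigma^+$ be the one whose last value is least in $\Lambda$.

Next, let $\sigma$ be the union of a nonempty chain $C$ of good elements. Then $\sigma\in U$. Let $E=\up\tau_1\cup\dots\cup\up\tau_n\in\mathcal E$. The sets $\up\rho\cap U\cap\up\tau_i$ decrease as $\rho\in C$ increases, so for some $i$ they are all nonempty. Then $\tau_i\in U$, and $\tau_i$ is comparable with each $\rho\in C$, hence with $\sigma$. The longer of $\sigma$ and $\tau_i$ lies in $\up\sigma\cap U\cap E$. Thus, $\sigma$ is good.

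Iterating $\sigma\mapsto\sigma^+$ and taking unions at limit stages now defines elements of $T$ of every ordinal length, contradicting Hartogs' theorem.
\end{proof}

By a \emph{gap} in a lattice we mean a pair $v<w$ with no element strictly in between.

\begin{lemma}\label{lem:gap}
If $\Om(T)$ has a gap, then $\Lambda$ can be well-ordered.
\end{lemma}

\begin{proof}
Let $V\subset W$ be a gap. If an open set $O$ separated two points of $W\setminus V$, then $V\cup(W\cap O)$ would lie strictly between $V$ and $W$. So $W\setminus V=\{\sigma\}$ for some $\sigma$. Since $V$ is a downset missing $\sigma$, no proper extension of $\sigma$ is in $V$, and hence none is in $W$. Choose a basic open set $T\setminus(\up\tau_1\cup\dots\cup\up\tau_n)\se W$ containing $\sigma$. Each immediate successor of $\sigma$ extends some $\tau_i$ while $\sigma$ does not, so it equals $\tau_i$. Therefore, only finitely many elements of $\Lambda$ are outside the range of $\sigma$, and $\Lambda$ can be well-ordered.
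\end{proof}

Following \cite{BMRS25}, an MT-algebra is \emph{N-locally compact} if $1$ is the join of the interiors of its compact elements. Statements (2) and (3) below are N\"obeling's Spatiality Theorems.

\begin{theorem}\label{thm:AC}
The following are equivalent in \textup{ZF}.
\begin{enumerate}
\item \textup{AC}.
\item Every N-locally compact $T_1$-algebra is spatial.
\item Every compact $T_1$-algebra is spatial.
\item Every nontrivial compact spatial frame has a maximal ideal.
\item Every locally compact $\TD$-algebra is spatial.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is \cite[12.16]{Noeb54}, (2)$\Rightarrow$(3) is clear, and (1)$\Rightarrow$(5) is \cite[Thm.~4.14]{BMRS25}.

(3)$\Rightarrow$(4) Let $L$ be a nontrivial compact frame. We use the standard subfit quotient of $L$ (cf.~\cite{Joh84,BH85}). Put $u\sim v$ if $u\vee c=1\Leftrightarrow v\vee c=1$ for all $c\in L$. This equivalence relation is compatible with finite meets and finite joins, and by compactness also with directed joins. So it is a frame congruence, and the class of $1$ is $\{1\}$. Therefore, $Q=L/{\sim}$ is nontrivial and compact. If $[u]\nleq[v]$, then $u\not\sim u\wedge v$, so $u\vee c=1\ne v\vee c$ for some $c$. Thus, $Q$ is subfit.

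By Theorem~\ref{thm:fun} and (3), $\F Q$ has an atom, which is closed since $\F Q$ is a $T_1$-algebra. Its complement is a coatom of $Q$. Let $p$ be the largest element of this congruence class. Then $p\ne1$, and $v>p$ implies $[v]>[p]$, so $v=1$. Hence, $\dn p$ is a maximal ideal of $L$.

(4)$\Rightarrow$(1) Let $\Lambda$ be a linearly ordered set. By Lemma~\ref{lem:compact} and (4), $\Om(T)$ has a maximal ideal $I$. By compactness, $\bigcup I\ne T$, and so $\bigcup I$ is a coatom by maximality. Lemma~\ref{lem:gap} shows that $\Lambda$ can be well-ordered, and Rubin's theorem yields AC.

(5)$\Rightarrow$(1) Let $\Lambda$ be a linearly ordered set. By Lemma~\ref{lem:compact}, each open element of $\F\Om(T)$ is a join of compact open elements. So $\F\Om(T)$ is a nontrivial locally compact $\TD$-algebra. By (5) it has an atom, which must have the form $W\wedge\neg V$ with $V,W$ open. Then $V\subset V\cup W$ is a gap, and we conclude as before.
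\end{proof}

\begin{remark}
It is also asked in \cite[Rem.~4.17]{BMRS25} whether AC follows from Isbell's theorem that compact subfit frames are spatial, or from the existence of points in nontrivial compact frames. Here known results suffice. Banaschewski \cite{Ban85} derived from the Prime Ideal Theorem (PIT) that each nontrivial compact frame has a meet-prime element. If $L$ is compact subfit and $u\nleq v$, choose $c$ with $u\vee c=1\ne v\vee c$. Any meet-prime element of $[v\vee c,1]$ then separates $u$ from $v$. Conversely, either statement gives PIT when applied to the frame of ideals of a boolean algebra. Thus, both are equivalent to PIT, which does not imply AC \cite{HaL71}. By Theorem~\ref{thm:AC}, N\"obeling's Spatiality Theorems are therefore strictly stronger than Isbell's.
\end{remark}

\end{document}
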